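\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\M}{\mathbb M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}

\begin{document}
\title[Matrix commutators over Hermite rings]{Matrix commutators over commutative rings: the case of Hermite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square matrix over a commutative ring $R$ is a commutator if it equals $XY-YX$ for some matrices $X$ and $Y$ over $R$. We prove that if $R$ is a Hermite ring in the sense of Kaplansky, for instance an arbitrary B\'ezout domain, then each trace zero matrix over $R$ is a commutator. This was known for principal ideal rings (Stasinski) and for B\'ezout domains with algebraically closed field of fractions (Suwama). The proof uses a criterion in terms of two commuting matrices, valid over every commutative ring, and a theorem that lifts finitely many unimodular pairs simultaneously modulo an ideal. We also show that the result does not extend to all B\'ezout rings with zero divisors.
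\end{abstract}

\maketitle

\section{Introduction}\label{S1}

All rings are commutative and unital, and $R$ denotes such a ring. We write $\Max R$ for its set of maximal ideals and $\M_n(R)$ for its algebra of square matrices of size $n\ge 1$. The trace and the adjugate of $X\in\M_n(R)$ are $\Tr(X)$ and $\adj(X)$. A vector in $R^n$ is \emph{unimodular} if its coordinates generate the unit ideal, and $Um(R^n)$ is the set of such vectors. Following Kaplansky \cite{Ka}, we call $R$ a \emph{Hermite ring} if each vector in $R^2$ is a multiple of a unimodular one. A \emph{B\'ezout ring} is a ring whose finitely generated ideals are principal. Hermite rings are B\'ezout rings, and for integral domains the two notions agree.

A matrix $A\in\M_n(R)$ is a \emph{commutator} if $A=[X,Y]:=XY-YX$ with $X,Y\in\M_n(R)$. Commutators have trace zero. The aim of this paper is to prove the converse for all Hermite rings.

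\begin{definition}\label{D1}
Let $A,X\in\M_n(R)$. We say that $X$ is orthogonal to $A$ if $\Tr(X^kA)=0$ for all $k\ge 0$. We say that $X$ is regular at a prime ideal $\mathfrak p$ if it has a cyclic vector over the residue field of $\mathfrak p$.
\end{definition}

If $A=[X,Y]$, then $X$ is orthogonal to $A$. In the other direction, the criterion of Laffey and Reams states that $A$ is a commutator if some matrix orthogonal to $A$ is regular at every maximal ideal (see Lemma \ref{L1}). Our first result, proved in Section \ref{S2}, allows the regularity to be shared between two matrices.

\begin{theorem}\label{TH1}
Let $A,X_0,X_1\in\M_n(R)$. Assume that the following conditions hold.

\medskip \textbf{(i)} The matrices $X_0$ and $X_1$ commute and both are orthogonal to $A$.

\smallskip \textbf{(ii)} At each $\fm\in\Max R$ at least one of $X_0$ and $X_1$ is regular.

\medskip\noindent Then $A$ is a commutator.
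\end{theorem}

We construct such matrices by means of the following lifting theorem, proved in Section \ref{S3}.

\begin{theorem}\label{TH2}
Let $\fa$ be an ideal of a Hermite ring $R$. For $1\le j\le r$, let $\alpha_j,\beta_j\in R[T_1,\ldots,T_N]$ have degree at most $1$. Assume that the following conditions hold for each $\fm\in\Max R$ which does not contain $\fa$.

\medskip \textbf{(i)} The field $R/\fm$ has at least $r$ elements.

\smallskip \textbf{(ii)} For each $j$, the reductions of $\alpha_j$ and $\beta_j$ modulo $\fm$ are linearly independent over $R/\fm$.

\medskip\noindent Let $z\in R^N$ be such that $R\alpha_j(z)+R\beta_j(z)+\fa=R$ for all $j$. Then there exists $z'\in z+\fa R^N$ such that $\bigl(\alpha_j(z'),\beta_j(z')\bigr)\in Um(R^2)$ for all $j$.
\end{theorem}

For $r=1$ and $(\alpha_1,\beta_1)=(T_1,T_2)$ this is the known fact that Hermite rings have stable range at most $2$ (see \cite{MM}).

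Trace zero matrices over fields are commutators by Shoda \cite{Sh} and by Albert and Muckenhoupt \cite{AM}. Lissner \cite{Li} treated size $2$ over principal ideal domains and gave counterexamples over polynomial rings in at least three variables. Laffey and Reams \cite{LR} treated all sizes over $\mathbb Z$, and Stasinski did so over all principal ideal rings (see \cite{St1}, Thm.\ 6.3 and Cor.\ 6.4; see also \cite{St2}). These last proofs use the factorization of elements into primes. The problem for B\'ezout domains was taken up by Suwama, who solved it when the field of fractions is algebraically closed, so that each matrix can be made triangular (see \cite{Su}, Thm.\ 2.5). To our knowledge it has remained open for general B\'ezout domains, and even for elementary divisor domains, in every size $n\ge 3$. The next theorem settles it. It is proved in Section \ref{S5} based on Theorems \ref{TH1} and \ref{TH2}.

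\begin{theorem}\label{TH3}
Let $R$ be a Hermite ring and let $A\in\M_n(R)$ have trace zero. Then the following properties hold.

\medskip \textbf{(1)} There exist $X_0,X_1\in\M_n(R)$ that satisfy conditions (i) and (ii) of Theorem \ref{TH1}.

\smallskip \textbf{(2)} There exist $X,Y\in\M_n(R)$ such that $A=[X,Y]$ and $\Tr(Y)=0$.
\end{theorem}

B\'ezout domains and elementary divisor rings are Hermite rings, so we obtain the following consequence.

\begin{corollary}\label{C1}
Over a B\'ezout domain or an elementary divisor ring, a square matrix is a commutator iff it has trace zero.
\end{corollary}

Corollary \ref{C1} contains the commutator theorems of \cite{St1} and of \cite{Su}, Thm.\ 2.5, and its proof uses neither of them. It applies to the ring of entire functions, which is a B\'ezout domain by \cite{He}. It also applies to the B\'ezout domain of H\"agg and M\"ortberg \cite{HM}, over which Smith normal forms need not exist. We do not extend the refinement of \cite{St2}, in which both factors have trace zero.

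The following result, proved in Section \ref{S6}, shows that `Hermite' cannot be replaced by `B\'ezout' in Theorem \ref{TH3}.

\begin{proposition}\label{P1}
There exist a B\'ezout ring $R$ and a trace zero matrix in $\M_2(R)$ which is not a commutator.
\end{proposition}

Our strategy has a parallel in the work of C\u{a}lug\u{a}reanu, Pop and Vasiu on determinant liftability \cite{CPV}. They split the extension problem for a unimodular $2\times 2$ matrix into two steps. First, the matrix is lifted, modulo its determinant, to a unimodular matrix of zero determinant. Only afterwards is it asked whether the lift is a column times a row, a normalization which is governed by a $\mathbb G_m$-torsor and which can fail (see \cite{CPV}, Thms.\ 1.4 and 3.1(7)).

We also split the commutator problem into two steps. First we build, one row at a time, matrices of zero determinant that have corank one at all maximal ideals; each row is found modulo an ideal and then lifted. These matrices are the singular members of a pencil, whose eigenvalues are points of the projective line. To normalize the pencil to a single regular matrix one would need its determinant, a binary form, to take a unit value. Theorem \ref{TH1} shows that two comaximal values are enough, and Theorem \ref{TH2} provides them.

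The pencils are constructed in Section \ref{S4}. Apart from standard facts of commutative algebra, the proof of Theorem \ref{TH3} is self-contained.

\section{Proof of Theorem \ref{TH1}}\label{S2}

The next lemma is due to Laffey and Reams for fields and for $\mathbb Z$ (see \cite{LR}, Sect.\ 3) and to Stasinski for principal ideal domains (see \cite{St1}, Sect.\ 3). We need it for all rings, so we include a proof.

\begin{lemma}\label{L1}
If $X\in\M_n(R)$ is orthogonal to $A\in\M_n(R)$ and is regular at each $\fm\in\Max R$, then $A\in[X,\M_n(R)]$.
\end{lemma}

\begin{proof}
Membership in the submodule $[X,\M_n(R)]$ is a local property, so we can assume that $R$ is local. We lift a cyclic vector from the residue field and get a basis $e_1,\ldots,e_n$ of $R^n$ with $Xe_i=e_{i+1}$ for $i<n$.

Define $Y$ by $Ye_1:=0$ and $Ye_{i+1}:=XYe_i-Ae_i$ for $i<n$. Then $B:=A-[X,Y]$ annihilates $e_1,\ldots,e_{n-1}$, and $X$ is orthogonal to $B$. Write $Be_n=\sum_{i=1}^nc_ie_i$. The trace of $X^kB$ is the last coordinate of $X^kBe_n$. If $k<n$ and $c_i=0$ for all $i>n-k$, this coordinate is $c_{n-k}$. Taking $k=0,\ldots,n-1$ in turn, we get that all $c_i$ are $0$. Hence $A=[X,Y]$.
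\end{proof}

We now prove Theorem \ref{TH1}. The idea of adding to $X$ a multiple of a solution of $[X,Y]=cA$ appears in \cite{LR} and \cite{St1}. The use of high powers of an element to remove denominators is as in Quillen's patching \cite{Qu}.

Over a field, a matrix $X$ has a cyclic vector iff $X^0,\ldots,X^{n-1}$ are linearly independent. For $i\in\{0,1\}$, let $\mathfrak b_i$ be the ideal generated by the maximal minors of the $n\times n^2$ matrix whose rows list the entries of $X_i^0,\ldots,X_i^{n-1}$. So $X_i$ is regular at a prime $\mathfrak p$ iff $\mathfrak b_i\not\subseteq\mathfrak p$. By condition (ii) there exists $\delta\in\mathfrak b_0$ with $1-\delta\in\mathfrak b_1$. Thus $X_0$ is regular at the primes that do not contain $\delta$, and $X_1$ is regular at the primes that contain $\delta$.

We apply Lemma \ref{L1} to $X_0$ over $R[\delta^{-1}]$ and clear denominators. This gives $Y\in\M_n(R)$ and $l\ge 1$ with $[X_0,Y]=\delta^lA$. Let $t$ be a variable. As $X_0$ and $X_1$ commute, we have
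\begin{equation}\label{EQ1}
[X_0,X_1+tY]=t\delta^lA.
\end{equation}
Let $Z:=X_1+\delta^lY$.

We check that $Z$ is orthogonal to $A$. For $k\ge 0$ let $g_k(t):=\Tr\bigl((X_1+tY)^kA\bigr)\in R[t]$. Equation (\ref{EQ1}) gives $t\delta^lg_k(t)=0$, so $\delta^l$ annihilates all coefficients of $g_k$. Also $g_k(0)=\Tr(X_1^kA)=0$. Therefore $\Tr(Z^kA)=g_k(\delta^l)=0$.

Let $\fm\in\Max R$. If $\delta\notin\fm$, then $A=[Z,-\delta^{-2l}X_0]$ over $R_\fm$ by Equation (\ref{EQ1}). If $\delta\in\fm$, then $Z\equiv X_1$ modulo $\fm$, so $Z$ is regular at $\fm$ and Lemma \ref{L1} applies over $R_\fm$. In both cases $A\in[Z,\M_n(R_\fm)]$. Hence $A\in[Z,\M_n(R)]$, and Theorem \ref{TH1} is proved.

\section{Proof of Theorem \ref{TH2}}\label{S3}

For $z\in R^N$ and $\fm\in\Max R$, we say that \emph{pair $j$ vanishes at $(z,\fm)$} if $\alpha_j(z)$ and $\beta_j(z)$ both belong to $\fm$. We fix $k\in\{1,\ldots,r\}$. We will move $z$ so that pair $k$ stops vanishing and the earlier pairs do not start to vanish. The moves are modeled on the shears used to study complements of subvarieties of codimension two in affine space (see \cite{Wi}).

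Let $\dot\alpha_j$ and $\dot\beta_j$ be the linear parts of $\alpha_j$ and $\beta_j$. For $z,\xi,\eta\in R^N$ let
$$\omega_j(z,\xi):=\alpha_j(z)\dot\beta_j(\xi)-\beta_j(z)\dot\alpha_j(\xi),$$
$$\Delta_j=\Delta_j(\xi,\eta):=\dot\alpha_j(\xi)\dot\beta_j(\eta)-\dot\beta_j(\xi)\dot\alpha_j(\eta).$$
For $c,t\in R$ and $z':=z+c\xi+t\eta$ we have
$$\omega_j(z',\xi)=\omega_j(z,\xi)-t\Delta_j,\qquad \omega_j(z',\eta)=\omega_j(z,\eta)+c\Delta_j.$$
So if pair $j$ vanishes at $(z',\fm)$, then
\begin{equation}\label{EQ2}
t\Delta_j\equiv\omega_j(z,\xi)\quad\textup{and}\quad c\Delta_j\equiv-\omega_j(z,\eta)\pmod{\fm}.
\end{equation}
To a triple $\tau=(\iota,\xi,\eta)\in\fa\times R^N\times R^N$ we attach two polynomial functions of $z$:
$$H_\tau(z):=\prod_{j<k}\bigl(\Delta_k\,\omega_j(z,\xi)-\Delta_j\,\omega_k(z,\xi)\bigr),$$
$$f_\tau(z):=\iota\,\Delta_k\,H_\tau(z)\prod_{j<k}\omega_j(z,\eta).$$
Empty products are $1$. Note that $f_\tau(z)\in\fa$.

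\begin{lemma}\label{L2}
For each $z\in R^N$ and each triple $\tau$ there exists $z'\in z+f_\tau(z)R^N$ with the following property: if pair $j$ vanishes at $(z',\fm)$ for some $j\le k$, then $f_\tau(z)\in\fm$.
\end{lemma}

\begin{proof}
Let $H:=H_\tau(z)$, $f:=f_\tau(z)$ and
$$(a,b):=\bigl(-\Delta_k^{k-1}\omega_k(z,\eta),\;H\omega_k(z,\xi)\bigr).$$
As $R$ is a Hermite ring, there exist $d,a',b',a'',b''\in R$ with $(a,b)=d(a',b')$ and $a'b''-b'a''=1$. We define
$$(s,t):=f\cdot(a'',b''),\qquad h:=\prod_{j<k}\bigl(\omega_j(z,\xi)-t\Delta_j\bigr),\qquad z':=z+sh\xi+t\eta.$$
Then $z'\in z+fR^N$. Assume pair $j$ vanishes at $(z',\fm)$, so the congruences (\ref{EQ2}) hold with $c=sh$.

Assume $j<k$. The first congruence gives $h\in\fm$. The second one then gives $\omega_j(z,\eta)\in\fm$. So $f\in\fm$.

Assume $j=k$. The first congruence gives $\Delta_k^{k-1}h\equiv H$ and $\Delta_kHt\equiv b$ modulo $\fm$. The second one, multiplied by $\Delta_k^{k-1}$, gives $\Delta_kHs\equiv a$. Therefore
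$$\Delta_kHf=\Delta_kH(a't-b's)\equiv a'b-b'a=0\pmod{\fm}.$$
As $\Delta_kH$ divides $f$, we get $f^2\in\fm$. So $f\in\fm$.
\end{proof}

\begin{lemma}\label{L3}
Let $z\in R^N$ and let $\fm\in\Max R$ not contain $\fa$. Assume that pair $k$ vanishes at $(z,\fm)$ and that no pair $j<k$ does. Then there exists a triple $\tau$ with $f_\tau(z)\notin\fm$.
\end{lemma}

\begin{proof}
We work over the field $R/\fm$. The polynomials $\alpha_k$ and $\beta_k$ are linearly independent and vanish at $z$, so their linear parts are linearly independent. Hence the alternating form $\Delta_k$ is nonzero. For $j<k$, the polynomial $\alpha_j(z)\beta_j-\beta_j(z)\alpha_j$ is nonzero by condition (ii) and vanishes at $z$. Hence its linear part $\omega_j(z,\cdot)$ is nonzero.

By condition (i), the space $(R/\fm)^N$ is not a union of $k$ proper subspaces. So we can choose $\xi$ outside the radical of $\Delta_k$ and with $\omega_j(z,\xi)\ne0$ for all $j<k$. For the same reason we can then choose $\eta$ with $\Delta_k(\xi,\eta)\ne 0$ and $\omega_j(z,\eta)\neq0$ for all $j<k$.

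We lift $\xi$ and $\eta$ to $R^N$, take $\iota\in\fa\setminus\fm$, and let $\tau:=(\iota,\xi,\eta)$. As $\omega_k(z,\xi)\in\fm$, we have $H_\tau(z)\equiv\Delta_k^{k-1}\prod_{j<k}\omega_j(z,\xi)\not\equiv0$ modulo $\fm$. Thus $f_\tau(z)\notin\fm$.
\end{proof}

We can now prove Theorem \ref{TH2}. The hypothesis on $z$ depends only on $z$ modulo $\fa$. So, by induction on $k$, we can assume that the pairs $j<k$ are unimodular at $z$, and it suffices to find a point of $z+\fa R^N$ at which all pairs $j\le k$ are unimodular.

If pair $k$ vanishes at $(z,\fm)$, then $\fm$ does not contain $\fa$. Hence, by Lemma \ref{L3}, the elements $\alpha_k(z)$, $\beta_k(z)$ and all the $f_\tau(z)$ generate the unit ideal. So there exist triples $\tau_1,\ldots,\tau_l$ with
\begin{equation}\label{EQ3}
R\alpha_k(z)+R\beta_k(z)+\sum_{i=1}^lRf_{\tau_i}(z)=R.
\end{equation}
Let $z_0:=z$. For $1\le i\le l$, let $z_i$ be obtained by applying Lemma \ref{L2} to $z_{i-1}$ and $\tau_i$. Then $z_l\in z+\fa R^N$.

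Suppose that a pair $j\le k$ vanishes at $(z_l,\fm)$. By descending induction on $i$ we get that $f_{\tau_i}(z_{i-1})\in\fm$, that $z_i\equiv z_{i-1}$ modulo $\fm$, and that pair $j$ vanishes at $(z_{i-1},\fm)$. In particular, pair $j$ vanishes at $(z,\fm)$, which forces $j=k$. Moreover, $f_{\tau_i}(z)\equiv f_{\tau_i}(z_{i-1})\equiv0$ modulo $\fm$ for all $i$. This contradicts Equation (\ref{EQ3}). So $z_l$ has the required property, and Theorem \ref{TH2} is proved.

\section{Admissible pencils}\label{S4}

We fix $n\ge 2$. Small residue fields are excluded by condition (i) of Theorem \ref{TH2}, so we keep track of them separately. Let $q:=1+(n^2)!$ and let $\fs$ be the ideal of $R$ generated by all the elements $a^q-a$ with $a\in R$. A field with at most $n^2$ elements satisfies the identity $a^q=a$. So if $\fm\in\Max R$ does not contain $\fs$, then $R/\fm$ has more than $n^2$ elements. If $\fm$ contains $\fs$, then $a^{q-1}\equiv 1$ modulo $\fm$ for each $a\in R\setminus\fm$.

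By a \emph{pencil} of size $m$ we mean an $R$-linear map $L:R^2\rightarrow\M_m(R)$ whose values are upper triangular. Its entries $L_{ij}$ are linear forms on $R^2$. For $P,Q\in R^2$, let $\det(P,Q)$ be the determinant of the matrix with columns $P$ and $Q$.

\begin{definition}\label{D2}
A pencil $L$ of size $m\le n$ is admissible if there exist vectors $P_1,\ldots,P_m\in Um(R^2)$ such that the following conditions hold for each $j$.

\medskip \textbf{(a)} We have $L_{jj}(Q)=\det(P_j,Q)$ for all $Q\in R^2$.

\smallskip \textbf{(b)} The matrix $L(P_j)$ has rank $m-1$ modulo each $\fm\in\Max R$.

\smallskip \textbf{(c)} The first coordinate of $P_j$ belongs to $1+\fs$.

\medskip\noindent The type of $L$ is the sequence of pairs $\bigl(L_{i+1,i+1}(P_i),L_{i,i+1}(P_i)\bigr)$, $1\le i<m$.
\end{definition}

The vectors $P_j$ are determined by $L$, by condition (a). The matrices $L(P_j)$ have zero determinant. For $m=2$, condition (b) says that they are unimodular, so they are matrices of the kind produced by determinant lifting in \cite{CPV}.

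\begin{lemma}\label{L4}
For an admissible pencil $L$ of size $m$ the following properties hold.

\medskip \textbf{(1)} For each $j$ there exists $v_j\in Um(R^m)$ with $L(P_j)v_j=0$. We can take $v_1$ to be the first standard basis vector $e_1$.

\smallskip \textbf{(2)} Let $\fm\in\Max R$ and let $Q\in(R/\fm)^2$ be nonzero. If $L_{jj}(Q)\neq0$ for all $j$, then $L(Q)$ is invertible. If $L_{jj}(Q)=0$ for some $j$, then the kernel of $L(Q)$ is the line spanned by the reduction of $v_j$.
\end{lemma}

\begin{proof}
As $L_{jj}(P_j)=0$, the first $j$ columns of $L(P_j)$ are zero outside the first $j-1$ rows. For $j=1$ this gives $L(P_1)e_1=0$. For $j>1$, consider the upper left $(j-1)\times j$ block of $L(P_j)$. Its kernel modulo a maximal ideal embeds in the kernel of $L(P_j)$, so the block has rank $j-1$ modulo each maximal ideal by condition (b). Its signed maximal minors, followed by $m-j$ zeros, form the required vector $v_j$. This proves part (1).

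The first claim of part (2) holds as $L(Q)$ is triangular. If $L_{jj}(Q)=0$, then $Q$ is a nonzero multiple of the reduction of $P_j$, and the second claim follows from condition (b) and part (1).
\end{proof}

\begin{proposition}\label{P2}
Let $R$ be a Hermite ring. Then each sequence of $n-1$ vectors in $Um(R^2)$ is the type of an admissible pencil of size $n$.
\end{proposition}

\begin{proof}
The pencil of size $1$ defined by $P_1=(1,0)$ is admissible. So it suffices to prove the following statement. If $L$ is an admissible pencil of size $m<n$ and $(\mu,x)\in Um(R^2)$, then there exists an admissible pencil $L^+$ of size $m+1$ whose type is $(\mu,x)$ followed by the type of $L$.

\medskip\noindent\emph{Step 1: the unknowns.} Let $P_j$ and $v_j$ be attached to $L$ as above. Choose $P'\in R^2$ with $\det(P_1,P')=1$. By condition (c), after subtracting from $P'$ a multiple of $P_1$ we can assume that its first coordinate belongs to $\fs$. For $y\in R$ let
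$$P(y):=yP_1+\mu P'.$$
Then $L_{11}\bigl(P(y)\bigr)=\mu$, and $P(y)$ is unimodular iff $(y,\mu)$ is so. For $1\le j\le m$ we define polynomials of degree at most $1$ in $y$ and in a row vector $u=(u_1,\ldots,u_m)$ by
$$\alpha_j(y,u):=L_{jj}\bigl(P(y)\bigr)=yL_{jj}(P_1)+\mu L_{jj}(P'),\qquad\beta_j(y,u):=uv_j.$$

\medskip\noindent\emph{Step 2: a solution modulo $\mu\fs$.} Let $U$ be the set of rows $u\in R^m$ with $u_1=x$. We call $u\in U$ \emph{good} at $\fm\in\Max R$ if none of the pairs $(\alpha_j,\beta_j)$ vanishes modulo $\fm$ at $(1,u)$. By Lemma \ref{L4}(2), this means that $u$ is injective on the kernel $K_\fm$ of the reduction of $L\bigl(P(1)\bigr)$ modulo $\fm$. This kernel has dimension at most $1$.

If $\mu\in\fm$, then $K_\fm$ is spanned by $e_1$ and $x\notin\fm$, so each $u\in U$ is good at $\fm$. If $\mu\notin\fm$, then $e_1\notin K_\fm$ because $L\bigl(P(1)\bigr)e_1=\mu e_1$, so some $u\in U$ is good at $\fm$.

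For a fixed $u$, being good is an open condition on $\fm$. The set of maximal ideals that contain $\fs$ is quasi-compact. So there exist $c_1,\ldots,c_l\in R$ and $u^{(1)},\ldots,u^{(l)}\in U$ such that $\fs+\sum_iRc_i=R$ and $u^{(i)}$ is good at each maximal ideal that does not contain $c_i$. Let
$$\epsilon_i:=c_i^{q-1}\prod_{i'<i}(1-c_{i'}^{q-1}),\qquad u^{\circ}:=u^{(1)}+\sum_{i=1}^l\epsilon_i\bigl(u^{(i)}-u^{(1)}\bigr)\in U.$$
If $\fm$ contains $\fs$, then $u^\circ\equiv u^{(i)}$ modulo $\fm$, where $i$ is the least index with $c_i\notin\fm$. Hence $u^\circ$ is good at each maximal ideal that contains $\mu\fs$.

\medskip\noindent\emph{Step 3: lifting.} Let $\fm\in\Max R$ not contain $\mu\fs$. Then $R/\fm$ has more than $n^2\ge m$ elements. The form $L_{jj}$ is nonzero modulo $\fm$, the vectors $P_1,P'$ form a basis, and $\mu\notin\fm$. So $\alpha_j$ reduces to a nonzero polynomial in $y$ alone. Also, $\beta_j$ reduces to a nonzero linear form in $u$ alone. Hence $\alpha_j$ and $\beta_j$ are linearly independent modulo $\fm$.

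Thus Theorem \ref{TH2} applies to $\fa:=\mu\fs$ and $z:=(1,u^\circ)$. It gives $(y,u)\equiv(1,u^\circ)$ modulo $\mu\fs$ at which all the pairs $(\alpha_j,\beta_j)$ are unimodular. The vector $P_0:=P(y)$ is unimodular, and its first coordinate belongs to $1+\fs$. By Lemma \ref{L4}(2), the $(m+1)\times m$ matrix
\begin{equation}\label{EQ4}
\left[\begin{array}{c} u\\ L(P_0)\end{array}\right]
\end{equation}
has rank $m$ modulo each maximal ideal. We have $u_1\in x+R\mu$, and the first row of $L(P_0)$ begins with $\mu$. So after subtracting from $u$ a multiple of this row, which does not change the rank of (\ref{EQ4}), we can assume that $u_1=x$.

\medskip\noindent\emph{Step 4: the new pencil.} Let $\psi$ be a linear form on $R^2$ with $\psi(P_0)=1$, and define
$$L^+(Q):=\left[\begin{array}{cc}\det(P_0,Q)&\psi(Q)u\\0&L(Q)\end{array}\right].$$
Conditions (a) and (c) hold for the vectors $P_0,P_1,\ldots,P_m$. Condition (b) holds for $P_0$ by Step 3. Let $j\ge1$ and $\fm\in\Max R$. If $\det(P_0,P_j)\notin\fm$, then $L^+(P_j)$ has rank $1+(m-1)$ modulo $\fm$. If $\det(P_0,P_j)\in\fm$, then modulo $\fm$ the matrix $L^+(P_j)$ is a nonzero multiple of $L^+(P_0)$, so again it has rank $m$. Thus $L^+$ is admissible. Its type begins with $\bigl(L_{11}(P_0),\psi(P_0)u_1\bigr)=(\mu,x)$ and continues with the type of $L$.
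\end{proof}

\section{Proof of Theorem \ref{TH3}}\label{S5}

The case $n=1$ is trivial, so let $n\ge2$. Both parts of the theorem are invariant under conjugation of $A$ by $GL_n(R)$.

As $R$ is a Hermite ring, each vector in $R^2$ is mapped by an element of $SL_2(R)$ to a multiple of $e_1$. By induction the same holds in $R^k$ for $SL_k(R)$. For $i=1,\ldots,n-2$ in turn, we conjugate $A$ by a block diagonal matrix with the identity of size $i$ as its first block, so as to clear the entries of column $i$ below row $i+1$. This does not disturb the earlier columns. Hence we can assume that $A=(a_{ij})$ satisfies $a_{ij}=0$ for $i>j+1$. Pairing such matrices with triangular ones goes back to \cite{LR}.

For $1\le i<n$ let $b_i:=a_{i+1,i}$ and $s_i:=a_{11}+\cdots+a_{ii}$. For an upper triangular matrix $X\in\M_n(R)$ let
$$D_i(X):=s_i(X_{ii}-X_{i+1,i+1})+b_iX_{i,i+1}.$$

\begin{lemma}\label{L5}
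If $X$ is upper triangular and $D_i(X)=0$ for all $i$, then $X$ is orthogonal to $A$.
\end{lemma}

\begin{proof}
As $\Tr(A)=0$, summation by parts gives, for each upper triangular $W$,
$$\Tr(WA)=\sum_{i=1}^nW_{ii}a_{ii}+\sum_{i=1}^{n-1}W_{i,i+1}b_i=\sum_{i=1}^{n-1}D_i(W).$$
Each $D_i$ vanishes on the identity matrix, and for upper triangular $W$ and $W'$ we have $D_i(WW')=W_{ii}D_i(W')+D_i(W)W'_{i+1,i+1}$. So $D_i(X^k)=0$ for all $i$ and all $k\ge0$, and the lemma follows.
\end{proof}

We write $(b_i,s_i)=g_i(\mu_i,x_i)$ with $g_i\in R$ and $(\mu_i,x_i)\in Um(R^2)$. By Proposition \ref{P2} there exists an admissible pencil $L$ of size $n$ whose type is $(\mu_i,x_i)_{1\le i<n}$. For $Q,Q'\in R^2$ we consider the upper triangular matrix
$$X_{Q,Q'}:=L(Q')\adj\bigl(L(Q)\bigr).$$

\begin{lemma}\label{L6}
The following properties hold.

\medskip \textbf{(1)} Any two of the matrices $X_{Q,Q'}$ commute.

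\smallskip \textbf{(2)} Each matrix $X_{Q,Q'}$ is orthogonal to $A$.

\smallskip \textbf{(3)} If $\det(Q,Q')=1$, then $X_{Q,Q'}$ is regular at each $\fm\in\Max R$ that does not contain $\det L(Q)$.
\end{lemma}

\begin{proof}
(1) Write $L(a,b)=aS+bT$. The claim is a polynomial identity with integer coefficients in the entries of $S$ and $T$ and in the coordinates of four vectors. So it suffices to check it when all of these are independent variables over $\mathbb Q$. We work over the field that they generate and let $W:=TS^{-1}$. For $Q=(a,b)$ and $Q'=(a',b')$ we have
$$X_{Q,Q'}=\det L(Q)\cdot(a'+b'W)(a+bW)^{-1}.$$
Rational functions of $W$ commute with one another, so part (1) holds.

(2) Let $X:=X_{Q,Q'}$, let $1\le i<n$, and let $\pi:=\prod_{j\ne i,i+1}L_{jj}(Q)$. The block of $\adj\bigl(L(Q)\bigr)$ in rows and columns $i$ and $i+1$ is
$$\pi\left[\begin{array}{cc}L_{i+1,i+1}(Q)&-L_{i,i+1}(Q)\\0&L_{ii}(Q)\end{array}\right].$$
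Therefore
\begin{align*}
X_{ii}-X_{i+1,i+1}&=\pi\bigl(L_{ii}(Q')L_{i+1,i+1}(Q)-L_{ii}(Q)L_{i+1,i+1}(Q')\bigr),\\
X_{i,i+1}&=-\pi\bigl(L_{ii}(Q')L_{i,i+1}(Q)-L_{ii}(Q)L_{i,i+1}(Q')\bigr).
\end{align*}
With the linear form $\lambda:=s_iL_{i+1,i+1}-b_iL_{i,i+1}$, this gives
$$D_i(X)=\pi\bigl(L_{ii}(Q')\lambda(Q)-L_{ii}(Q)\lambda(Q')\bigr).$$
By the choice of the type, $\lambda(P_i)=s_i\mu_i-b_ix_i=0$. As $P_i$ is unimodular, $\lambda$ is a multiple of $\det(P_i,\cdot)=L_{ii}$. Hence $D_i(X)=0$, and part (2) follows from Lemma \ref{L5}.

(3) We work over $R/\fm$, where $\chi:=\det L(Q)$ is nonzero. The matrix $X_{Q,Q'}$ is triangular, so its eigenvalues lie in $R/\fm$. For $\theta\in R/\fm$ we have
$$X_{Q,Q'}-\theta=L(Q'-\theta\chi^{-1}Q)\adj\bigl(L(Q)\bigr).$$
The vector $Q'-\theta\chi^{-1}Q$ is nonzero and the adjugate is invertible. So each eigenspace of $X_{Q,Q'}$ is a line by Lemma \ref{L4}(2). Thus $X_{Q,Q'}$ has a cyclic vector.
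\end{proof}

To prove Theorem \ref{TH3}(1), we apply Theorem \ref{TH2} once more. The unknown is $(Q_0,Q_1)\in R^2\times R^2$, the ideal is $\fs$, and the $r=n^2$ pairs are
$$\bigl(L_{ii}(Q_0),L_{jj}(Q_1)\bigr),\qquad 1\le i,j\le n.$$
Condition (i) holds by the choice of $\fs$. Condition (ii) holds because, modulo any maximal ideal, each pair consists of two nonzero linear forms in disjoint sets of variables. At $Q_0=Q_1=(0,1)$ all these forms take values in $1+\fs$, by condition (c) of Definition \ref{D2}. So there exist $Q_0,Q_1\in R^2$ at which all $n^2$ pairs are unimodular. As $\det L(Q)=\prod_jL_{jj}(Q)$, we get
\begin{equation}\label{EQ5}
R\det L(Q_0)+R\det L(Q_1)=R.
\end{equation}

Each $Q_i$ is a multiple of a unimodular vector, and Equation (\ref{EQ5}) remains true if we replace $Q_i$ by that vector. So we can assume that there exist $Q_0',Q_1'\in R^2$ with $\det(Q_i,Q_i')=1$. Let $X_i:=X_{Q_i,Q_i'}$. By Lemma \ref{L6} and Equation (\ref{EQ5}), the matrices $X_0$ and $X_1$ satisfy conditions (i) and (ii) of Theorem \ref{TH1}. This proves part (1).

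By part (1) and Theorem \ref{TH1}, we have $A=[X,Y]$ for some $X,Y\in\M_n(R)$. Write $\bigl(\Tr(X),\Tr(Y)\bigr)=d(a,b)$ with $aa'+bb'=1$ for some $a',b'\in R$. Then $A=[a'X+b'Y,\,aY-bX]$ and $\Tr(aY-bX)=0$. This proves part (2) and completes the proof of Theorem \ref{TH3}.

\section{Proof of Proposition \ref{P1}}\label{S6}

We combine the classical obstruction given by vector fields on the sphere with a construction of Gillman and Henriksen. They proved that if $\Omega$ is a locally compact, $\sigma$-compact Hausdorff space, then the ring of continuous real functions on the Stone--\v{C}ech remainder $\beta\Omega\setminus\Omega$ is a B\'ezout ring (see \cite{GH}, Thm.\ 2.7). This ring is the quotient of the ring of bounded continuous real functions on $\Omega$ by the ideal of functions that vanish at infinity.

Let $R$ be this ring for $\Omega:=\mathbb N\times S^2$, where $S^2\subset\mathbb R^3$ is the unit sphere. Let $x=(x_1,x_2,x_3):\Omega\rightarrow S^2$ be the projection, and let
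$$A:=\left[\begin{array}{cc}x_1&x_3\\x_2&-x_1\end{array}\right]\in\M_2(R).$$

Suppose that $A=[X,Y]$. After subtracting scalar matrices, we can assume that $X_{22}=Y_{22}=0$. Let $v,w:\Omega\rightarrow\mathbb R^3$ be bounded continuous maps that represent $(X_{11},X_{12},X_{21})$ and $(Y_{11},Y_{12},Y_{21})$. The entries of $[X,Y]$ in positions $(1,1)$, $(2,1)$ and $(1,2)$ are represented by the three coordinates of the cross product $v\times w$. Hence $v\times w-x$ vanishes at infinity.

So for large $k$ we have $(v\times w)\cdot x>0$ on $\{k\}\times S^2$. There $v$ is nowhere proportional to $x$, and $x\times v$ is a continuous tangent vector field on $S^2$ without zeros. No such field exists. Therefore $A$ is not a commutator, and Proposition \ref{P1} is proved.

\begin{thebibliography}{CPV}

\bibitem[AM]{AM} A.\ A.\ Albert, B.\ Muckenhoupt, \emph{On matrices of trace zero}, Michigan Math.\ J.\ \textbf{4} (1957), 1--3.

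\bibitem[CPV]{CPV} G.\ C\u{a}lug\u{a}reanu, H.\ F.\ Pop, A.\ Vasiu, \emph{Matrix invertible extensions over commutative rings. Part II: determinant liftability}, Linear Algebra Appl.\ (2025).

\bibitem[GH]{GH} L.\ Gillman, M.\ Henriksen, \emph{Rings of continuous functions in which every finitely generated ideal is principal}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{82} (1956), 366--391.

\bibitem[HM]{HM} C.\ H\"agg, A.\ M\"ortberg, \emph{A B\'ezout domain that is not an elementary divisor domain}, arXiv:2609.35229.

\bibitem[He]{He} O.\ Helmer, \emph{Divisibility properties of integral functions}, Duke Math.\ J.\ \textbf{6} (1940), 345--356.

\bibitem[Ka]{Ka} I.\ Kaplansky, \emph{Elementary divisors and modules}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{66} (1949), 464--491.

\bibitem[LR]{LR} T.\ J.\ Laffey, R.\ Reams, \emph{Integral similarity and commutators of integral matrices}, Linear Algebra Appl.\ \textbf{197/198} (1994), 671--689.

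\bibitem[Li]{Li} D.\ Lissner, \emph{Matrices over polynomial rings}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{98} (1961), 285--305.

\bibitem[MM]{MM} P.\ Menal, J.\ Moncasi, \emph{On regular rings with stable range 2}, J.\ Pure Appl.\ Algebra \textbf{24} (1982), 25--40.

\bibitem[Qu]{Qu} D.\ Quillen, \emph{Projective modules over polynomial rings}, Invent.\ Math.\ \textbf{36} (1976), 167--171.

\bibitem[Sh]{Sh} K.\ Shoda, \emph{Einige S\"atze \"uber Matrizen}, Jpn.\ J.\ Math.\ \textbf{13} (1937), 361--365.

\bibitem[St1]{St1} A.\ Stasinski, \emph{Similarity and commutators of matrices over principal ideal rings}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{368} (2016), 2333--2354.

\bibitem[St2]{St2} A.\ Stasinski, \emph{Commutators of trace zero matrices over principal ideal rings}, Israel J.\ Math.\ \textbf{228} (2018), 211--227.

\bibitem[Su]{Su} M.\ Suwama, \emph{On trace zero matrices and commutators}, arXiv:2111.04884.

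\bibitem[Wi]{Wi} J.\ Winkelmann, \emph{On automorphisms of complements of analytic subsets in $\mathbb C^n$}, Math.\ Z.\ \textbf{204} (1990), 117--127.

\end{thebibliography}

\end{document}
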